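\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\a{\alpha}\def\g{\gamma}\def\d{\delta}\def\e{\epsilon}
\def\l{\lambda}\def\t{\tau}\def\k{\kappa}\def\f{\varphi}
\def\<{\langle}\def\>{\rangle}\def\i{^{-1}}
\def\BR{\mathbb R}\def\BZ{\mathbb Z}\def\BN{\mathbb N}\def\kk{\mathbf k}
\def\CO{\mathcal O}\def\CT{\mathcal T}\def\CS{\mathcal S}
\def\Gr{\mathrm{Gr}}\def\GL{\mathrm{GL}}\def\GR{\Gamma_{\BR}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Kisin varieties and the tensor cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

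\begin{abstract}
We study Kisin varieties for an arbitrary reductive group and an arbitrary Frobenius element $b$. Our main result is that, up to a bounded error, the dimension of a closed Kisin variety is the value of a linear program on the saturated tensor cone of the dual group. There is no restriction on the prime, and the value does not depend on $b$. We also decide which open Kisin varieties are nonempty when the coweight is sufficiently regular. The Kottwitz invariant is the only obstruction, except for one class of elements $b$, for which a further congruence appears.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Affine Deligne--Lusztig/Kisin varieties}
Let $G$ be a reductive group and let $L=\kk((u))$, with $\kk$ algebraically closed of characteristic $p$. The affine Deligne--Lusztig variety $X_\mu(b)$ consists of the points $y$ of the affine Grassmannian such that $y$ and $b\sigma(y)$ have relative position $\mu$. Here $\sigma$ is a Frobenius fixing $u$. Its size is well understood (see \cite{Ga} and \cite[\S5.4]{HNY}):

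\smallskip
(a) {\it Mazur's inequality decides whether $X_\mu(b)$ is empty. If it is not, its dimension is $\<\rho,\mu-\nu_b\>-\frac12\mathrm{def}(b)$.}
\smallskip

Replacing $\sigma$ by an endomorphism $\f$ with $\f(u)=u^m$, $m\ge2$, gives the open Kisin variety $C_\mu(b)$. The union of the $C_{\mu'}(b)$ with $\mu'\preceq\mu$ is the closed Kisin variety $C_{\preceq\mu}(b)$. For $m=p$, these projective varieties were introduced by Kisin \cite{Ki} as moduli spaces of finite flat models of a mod $p$ Galois representation, and they were put in a group-theoretic setting by Pappas and Rapoport \cite{PR}. Much of the theory behind (a) is unavailable for them:
\begin{itemize}
\item The map $\f$ is not surjective, and it does not preserve the length function of the affine Weyl group.
\item The $\f$-conjugacy classes occur in continuous families.
\item The dimension of $C_{\preceq\mu}(b)$ need not be attained on $C_\mu(b)$.
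\end{itemize}

\subsection{Main result}
For $\GL_2$, dimensions of Kisin varieties were computed by Hellmann \cite{He} and Imai \cite{Im}. In higher rank, the closest earlier work is that of Caruso \cite{Ca}, who treated $G=\GL_d$ and $b=1$. He gave upper and lower bounds for $\dim C_{\preceq\mu}(1)$ for all $m$. For $m$ at least about $d^2/4$, he determined the open and closed dimensions up to a bounded error. He conjectured in \cite[\S4]{Ca} that such estimates persist for every $b$ and every reductive group. Chen and Nie \cite{CN} later gave a nonemptiness criterion for $C_{\preceq\mu}(b)$ when $b\f$ fixes a point inside an alcove.

For small $m$, Caruso's two bounds may differ from each other, and from the true dimension, by an amount linear in $\mu$ (see \S\ref{sec:car}). We determine the dimension up to a bounded error for all $m$. Let $\GR$ be the cone spanned by the triples $(\l,\mu,\nu)$ such that $V_\nu\subset V_\l\otimes V_\mu$, as representations of the dual group. For $\GL_d$ this is Horn's cone. Let $\d$ be the diagram automorphism induced by $\f$, and set
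\begin{equation}\label{eq:Delta}
\Delta(\mu)=\max\{\<\rho,\mu'-(m-1)\l\>;\ \mu'\le\mu,\ (\l,\mu',m\d\l)\in\GR\}.
\end{equation}

\begin{theorem}[See Theorems~\ref{A} and~\ref{B}]
Let $m\ge2$ and $b\in G(L)$ be arbitrary.
\begin{enumerate}
\item If $\mu$ has the same Kottwitz invariant as $b$ and is large on each simple factor, then $\dim C_{\preceq\mu}(b)=\Delta(\mu)+O(1)$.
\item Suppose that $\d$ permutes the simple factors transitively and $\mu$ is sufficiently regular. Then $C_\mu(b)\ne\emptyset$ if and only if $\mu$ and $b$ have the same Kottwitz invariant, unless $b\f$ sends every Borel subgroup to an opposite one. In that case, nonemptiness is a congruence condition on $\mu$.
\end{enumerate}
\end{theorem}

Part (1) implies that bounds of Caruso's form hold for all $G$ and $b$. The method of part (2) also gives $\dim C_\mu(b)$ up to a bounded error when $m$ is at least the Coxeter number.

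\subsection{Strategy}
Our starting point is the treatment of reduction trees by He, Nie and Yu \cite[\S3, \S5.3]{HNY}. They do not list the paths of a tree. Instead they use two facts: no path cancels another, and the numbers of edges of type I and II along a path satisfy $\ell_I+2\ell_{II}=\text{(drop in length)}$. This bounds from below the dimension contributed by \emph{every} path.

The reduction does not apply to a Kisin variety directly. However, on the orbits of a congruence subgroup, a Lang map exchanges Kisin varieties with fibers of convolution morphisms, and these do have reduction trees. In \S\ref{sec:tree} we deduce that a single point of $C_\mu(b)$, in position $\l$ with respect to the base point, forces the dimension to be at least $\<\rho,\mu-(m-1)\l\>-O(1)$. The problem thus becomes one of finding points close to the base point.

For ordinary $b$, every triple in the tensor semigroup of a suitable shape provides such a point. Ordinary elements are Zariski dense, and closed Kisin varieties are projective. Semicontinuity then proves part (1) for all $b$. This is done in \S\ref{sec:closed}.

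Open Kisin varieties are not projective, so part (2) needs another argument. As in \cite[\S\S4.3--4.4]{HNY}, we apply the Deligne--Lusztig reduction \cite{DL} with finite simple reflections only. In \S\ref{sec:fin} we attach a set of coweights to each element of the finite Weyl group, and show that it is preserved by the relevant reduction steps. We find these steps by moving a vector across root hyperplanes, in the spirit of \cite{HN}. The points are constructed in \S\ref{sec:open}.

\section{Preliminaries}

\subsection{Reductive groups}\label{sec:not}
Let $\CO=\kk[[u]]$. Let $G$ be a pinned split connected reductive group over $\mathbb F_p$, with opposite Borel subgroups $B=TU$ and $B^-=TU^-$. Let $\d$ be a pinned automorphism of finite order. Fix an integer $m\ge2$ and $q\in\{1,p,p^2,\dots\}$. We denote by $\f$ the endomorphism of $G(L)$ obtained by composing $\d$ with $\sum a_iu^i\mapsto\sum a_i^qu^{mi}$. This setting includes unramified Weil restrictions.

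Let $\Phi\supset\Phi^+\supset\Pi$ be the roots, positive roots and simple roots. Let $W$ be the Weyl group and $w_0$ its longest element. Representatives $\dot w$ are taken in $G(\mathbb F_p)$. Let $X=X_*(T)\supset Q^\vee$ be the coweight and coroot lattices, and let $V^+$ be the dominant chamber of $V=X\otimes\BR$. We fix a Euclidean norm on $V$ invariant under $W$ and $\d$. As usual, $\rho$ and $\rho^\vee$ are the half sums of the positive roots and coroots.

For $v\in V$, set $v^*=-w_0v$, and let $v_Z$ be the central component of $v$. We write $v'\le v$ (resp.\ $v'\preceq v$) if $v-v'$ is a nonnegative real (resp.\ integral) combination of simple coroots. Let $h_G$ be the largest Coxeter number of a component of $\Phi$.

Set $K=G(\CO)$ and let $K_r$ be its $r$th congruence subgroup. Then $\f(K_r)\subset K_{mr}$ and $\f(u^\l)=u^{m\d\l}$. For suitably normalized root subgroups $x_\a:\mathbb G_a\to U_\a$,
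\begin{equation}\label{eq:sl2}
x_{-\a}(a)=x_\a(a\i)\,\a^\vee(a\i)\,\dot s_\a\,x_\a(a\i)\qquad(a\in L^\times).
\end{equation}

Let $\Gr=G(L)/K$. For dominant $\mu$, we write $\inv(gK,g'K)=\mu$ if $g\i g'\in Ku^\mu K$, and we set $\Gr_\mu=Ku^\mu K/K$. We have

\smallskip
(a) {\it For dominant $\l$, every $B^-(\kk)$-orbit in $\Gr_\l$ meets $U(\CO)u^\l K/K$.}
\smallskip

Indeed, every $B^-$-orbit in $G/B^-$ has the base point in its closure, and so meets the open set $UB^-/B^-$. An element of $K$ whose reduction lies in $UB^-$ belongs to $U(\CO)B^-(\CO)$, and $B^-(\CO)$ fixes $u^\l K$.

\subsection{Triangles and the tensor cone}\label{sec:cone}
A triple $(\l,\mu,\nu)$ of dominant coweights is a \emph{triangle} if $u^\nu\in Ku^\l Ku^\mu K$. Let $\Gamma$ be the set of triples with $V_\nu\subset V_\l\otimes V_\mu$, where $V_\l$ is the irreducible representation of the complex dual group with highest weight $\l$. We use the following known results.

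\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item The set $\Gamma$ is a finitely generated semigroup.
\item Every element of $\Gamma$ is a triangle, and every triangle has a positive multiple in $\Gamma$.
\item For $z\in\Gr_\nu$, we have $\dim\{y\in\Gr_\l;\ \inv(y,z)=\mu\}\le\<\rho,\l+\mu-\nu\>$.
\item If $\l'\in\conv(W\l)\cap(\l+Q^\vee)$, then $\Gr_\l$ meets $U(L)u^{\l'}K/K$.
\end{enumerate}
\end{theorem}

Part (1) holds because $\Gamma$ is the set of multidegrees of a finitely generated domain of invariants; see \cite{Ku}. Part (2) is due to Kapovich, Leeb and Millson \cite{KLM}, \cite{KM}. Being a triangle does not depend on the residue field, as the recursion in \S\ref{sec:path} shows. For (3) and (4), see \cite[Lemma 4.4 and Theorem 3.2]{MV} and \cite{NP}.

By (1), the real cone $\GR$ spanned by $\Gamma$ is polyhedral. If $V_\nu\subset V_\l\otimes V_\mu$, then $\nu-\l$ is a weight of $V_\mu$, and $V_\mu\subset V_{\l^*}\otimes V_\nu$. Hence

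\smallskip
(a) {\it For $(\l,\mu,\nu)\in\GR$, we have $\nu-\l\in\conv(W\mu)$, $\nu-\mu\in\conv(W\l)$ and $\mu-\l^*\in\conv(W\nu)$.}
\smallskip

The semigroup $\Gamma$ contains $(\l,0,\l)$, $(0,\l,\l)$ and $(\l,\l^*,0)$ for dominant $\l$, and $(2\rho^\vee,2\rho^\vee,4\rho^\vee-\a^\vee)$ for $\a\in\Pi$. So the group $\BZ\Gamma$ consists of the triples in $X^3$ with $\l+\mu-\nu\in Q^\vee$. As for any finitely generated subsemigroup of a lattice,

\smallskip
(b) {\it There is $\g_0\in\Gamma$ with $\g_0+(\GR\cap\BZ\Gamma)\subset\Gamma$.}
\smallskip

We also need the following.

\smallskip
(c) {\it The point $\g_1=(\rho^\vee,m\rho^\vee,m\rho^\vee)$ lies in the relative interior of $\GR$.}
\smallskip

Let $f$ be a linear form, nonnegative on $\GR$, with $f(\g_1)=0$. The point $\g_1$ is a positive combination of $(\rho^\vee,0,\rho^\vee)$, $(0,\rho^\vee,\rho^\vee)$ and $(\rho^\vee,\rho^\vee,0)$, so $f$ vanishes at these three points. As $\rho^\vee$ is interior to $V^+$, the first two give $f(\l,\mu,\nu)=f'(\l+\mu-\nu)$ for a linear form $f'$. Now $f'(\a^\vee)\ge0$ for $\a\in\Pi$, and $f'(2\rho^\vee)=0$. Thus $f'(Q^\vee)=0$ and $f(\Gamma)=0$. This proves (c).

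\subsection{Kisin varieties}
For $b\in G(L)$, let $[b]=\{g\i b\f(g);\ g\in G(L)\}$. For dominant $\mu\in X$, set
\[
C_\mu(b)=\{gK\in\Gr;\ g\i b\f(g)\in Ku^\mu K\},\qquad C_{\preceq\mu}(b)=\bigsqcup_{\mu'\preceq\mu}C_{\mu'}(b).
\]
Up to isomorphism these depend only on $[b]$. By convention, $\dim\emptyset=-\infty$.

The Kottwitz invariant $\k(b)$ is the class of $b$ in $X/(Q^\vee+(m\d-1)X)$. It is constant on $[b]$. We write $\k(\mu)=\k(u^\mu)$. If $C_\mu(b)\ne\emptyset$, then $\k(\mu)=\k(b)$.

The Bruhat decomposition expresses $G(L)$ as the disjoint union of the sets
\[
\CS(\t,w)=U(L)\,u^\t T(\CO)\dot w\,U(L)\qquad(\t\in X,\ w\in W).
\]
Set $\CT_w=\CT_w(b)=\{\t\in X;\ [b]\cap\CS(\t,w)\ne\emptyset\}$. Conjugation by the elements $u^\chi$ shows that $\CT_w$ is a union of cosets of $(mw\d-1)X$, which has finite index in $X$. We call $b$ \emph{antipodal} if $[b]\subset B(L)\dot w_0B(L)$.

\subsection{Statement of the main results}
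Recall the function $\Delta$ from \eqref{eq:Delta}.

\begin{theorem}\label{A}
Let $b\in G(L)$. There is a constant $c$ such that, for all dominant $\mu\in X$,
\begin{enumerate}
\item $\dim C_{\preceq\mu}(b)\le\Delta(\mu)+c$;
\item $\dim C_{\preceq\mu}(b)\ge\Delta(\mu)-c$ if $\k(\mu)=\k(b)$ and $\mu\ge\mu_Z+c\rho^\vee$.
\end{enumerate}
\end{theorem}

For $w\in W$, set $D_w(\mu)=\<\rho,\ \mu+(m-1)(mw\d-1)\i\mu\>$.

\begin{theorem}\label{B}
Suppose that $\d$ acts transitively on the components of the Dynkin diagram. Let $b\in G(L)$. There is a constant $c$ such that the following hold for all $\mu\in X$ with $\<\a,\mu\>\ge c$ for every $\a\in\Pi$.
\begin{enumerate}
\item $C_\mu(b)\ne\emptyset$ if and only if $\mu\in\CT_{w_0}(b)$.
\item If $b$ is not antipodal, this is equivalent to $\k(\mu)=\k(b)$. Antipodal elements can exist only if $w_0\d=-1$ on $\Phi$.
\item If $m\ge h_G$ and $C_\mu(b)\ne\emptyset$, then $|\dim C_\mu(b)-\min_{w\in W}D_w(\mu)|\le c$.
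\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item The condition $\mu\ge\mu_Z+c\rho^\vee$ excludes only finitely many values of the projection of $\mu$ to each simple factor. In particular, $\mu$ may be singular in Theorem~\ref{A}.
\item For $\GL_2$, an element is antipodal if and only if its $\f$-module is irreducible. A congruence as in Theorem~\ref{B}(1) appears for this case in \cite{He}. For $\GL_d$ and $b=1$, the expression $\min_wD_w$ is Caruso's.
\item We do not compute the bounded error terms. For $m<h_G$, the formula of Theorem~\ref{B}(3) can fail (Remark~\ref{fail}), and we do not determine the dimension of the open varieties in that range.
\end{enumerate}
\end{remark}

Theorem~\ref{A} is proved in \S\ref{sec:closed}, and Theorem~\ref{B} in \S\S\ref{sec:fin} and~\ref{sec:open}. Both proofs rest on Proposition~\ref{dim}.

\section{Reduction trees and dimensions}\label{sec:tree}

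\subsection{The Lang map}\label{sec:lang}
Fix a regular dominant $\xi\in X$ such that $b$ lies in $Y=\bigcup_{\xi'\preceq\xi}Ku^{\xi'}K$. Since $Y$ is bounded and $m\ge2$, there is $N\ge1$ such that $\f_x=\mathrm{Ad}(x)\circ\f$ maps $K_r$ into $K_{r+1}$ for all $r\ge N$ and $x\in Y$. The Lang map $\mathcal L(h)=\f_x(h)\i h$ is then a bijection of $K_N$, with inverse $h\mapsto\cdots\f_x^2(h)\f_x(h)h$. It also induces a bijective morphism of $K_N/K_r$ to itself for $r\ge N$. This contraction argument is due to Pappas and Rapoport \cite{PR}; see also \cite[\S2]{CN}. Since $h\i x\f(h)=\mathcal L(h)\i x$, we have

\smallskip
(a) {\it Every element of $K_Nx$ has the form $h\i x\f(h)$ with $h\in K_N$. In particular, $\f$-conjugacy classes are $u$-adically open.}

\begin{lemma}\label{lang}
Let $x\in Y$, $g\in G(L)$ and $z=x\f(g)K$. Then $C_\mu(x)\cap K_NgK/K$ has the same dimension as $\{y\in K_NgK/K;\ \inv(y,z)=\mu\}$.
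\end{lemma}

\begin{proof}
For $h\in K_N$, we have $\inv(hgK,x\f(hg)K)=\inv(\mathcal L(h)gK,z)$. Choose $r\ge N$ such that $K_r$ fixes $gK$. Then $\mathcal L$ induces a bijective morphism between the preimages of the two sets in $K_N/K_r$. All fibers of the orbit map $K_N/K_r\to K_NgK/K$ have the same dimension, and the lemma follows.
\end{proof}

\subsection{Reduction paths}\label{sec:path}
Let $\tilde W=X\rtimes W$ and let $Fl$ be the affine flag variety. Fix $P_0,P_1\in Fl$ in relative position $v\in\tilde W$. For $v_1,v_2\in\tilde W$, set
\[
F(v_1,v_2)=\{P\in Fl;\ P_0\xrightarrow{v_1}P\xrightarrow{v_2}P_1\},
\]
where the arrows denote relative positions. If $\ell(v_2)=0$, this is a point when $v_1v_2=v$, and is empty otherwise.

Suppose that $v_2=sv_2'$, with $s$ an affine simple reflection and $\ell(v_2')<\ell(v_2)$. Send $P$ to the unique $P'$ with $P\xrightarrow{s}P'\xrightarrow{v_2'}P_1$. If $v_1s>v_1$, this identifies $F(v_1,v_2)$ with $F(v_1s,v_2')$. If $v_1s<v_1$, it divides $F(v_1,v_2)$ into two locally closed parts:
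\begin{itemize}
\item one maps onto $F(v_1,v_2')$ with fibers $\mathbb G_m$ (an edge of type I);
\item the other maps onto $F(v_1s,v_2')$ with fibers $\mathbb A^1$ (an edge of type II).
\end{itemize}
Each part is open in a $\mathbb P^1$-bundle over its image. Repeating this gives a tree, and $F(v_1,v_2)$ is the disjoint union of irreducible pieces indexed by the paths that end in a point. This decomposition is standard; see for example \cite{Ha}.

The sum $\ell(v_1)+\ell(v_2)$ drops by $1$ along an edge of type I, and by $2$ along an edge of type II. Consider a path ending in a point, with $\ell_I$ and $\ell_{II}$ edges of the two types. Then $\ell_I+2\ell_{II}=\ell(v_1)+\ell(v_2)-\ell(v)$, and its piece has dimension $\ell_I+\ell_{II}$. As in \cite[\S5.3]{HNY}, we get a bound valid for all paths:

\smallskip
(a) {\it Every point of $F(v_1,v_2)$ lies on an irreducible locally closed subset of $F(v_1,v_2)$ of dimension at least $\frac12(\ell(v_1)+\ell(v_2)-\ell(v))$.}

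\subsection{Dimensions of the pieces}\label{sec:pieces}
Let $x\in Y$ and $gK\in C_\mu(x)\cap\Gr_\l$. Define $\nu$ by $x\f(g)K\in\Gr_\nu$. By Theorem~\ref{known}(2) and \S\ref{sec:cone}(a),
\begin{equation}\label{eq:tri}
(\l,\mu,\nu)\in\GR\quad\text{and}\quad|\nu-m\d\l|\le|\xi|.
\end{equation}
In particular $(m-1)|\l|\le|\mu|+|\xi|$. So for fixed $\mu$, the varieties $C_{\preceq\mu}(x)$ with $x\in Y$ are all contained in one finite union of Schubert varieties.

\begin{proposition}\label{dim}
There is a constant $c$ such that, for all $x\in Y$ and all $\l,\mu$ with $C_\mu(x)\cap\Gr_\l\ne\emptyset$,
\[
\bigl|\dim(C_\mu(x)\cap\Gr_\l)-\<\rho,\mu-(m-1)\l\>\bigr|\le c.
\]
\end{proposition}

\begin{proof}
The $K_N$-orbits in $\Gr_\l$ are the fibers of a morphism $\pi$ from $\Gr_\l$ to a homogeneous space of $K/K_N$. The target has dimension at most $N\dim G$. Let $y=gK\in C_\mu(x)\cap\Gr_\l$ and $z=x\f(g)K\in\Gr_\nu$. By \eqref{eq:tri}, the difference between $\<\rho,\l+\mu-\nu\>$ and $\<\rho,\mu-(m-1)\l\>$ is bounded.

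By Lemma~\ref{lang} and Theorem~\ref{known}(3), $\dim(C_\mu(x)\cap K_Ny)\le\<\rho,\l+\mu-\nu\>$. This holds for every such $y$, and the upper bound follows.

For the lower bound, lift the base point, $y$ and $z$ to $P_0,P,P_1\in Fl$. The lengths of the relative positions $v_1,v_2,v$ differ from $\<2\rho,\l\>$, $\<2\rho,\mu\>$, $\<2\rho,\nu\>$ by at most $\ell(w_0)$. By \S\ref{sec:path}(a), $P$ lies on an irreducible $F\subset F(v_1,v_2)$ with
\[
\dim F\ge\<\rho,\l+\mu-\nu\>-\tfrac32\ell(w_0).
\]
The fiber through $P$ of the composite of $F\to\Gr_\l$ with $\pi$ has dimension at least $\dim F-N\dim G$. It maps into $\{y'\in K_Ny;\ \inv(y',z)=\mu\}$, with fibers of dimension at most $\ell(w_0)$. Now apply Lemma~\ref{lang}.
\end{proof}

\section{Closed Kisin varieties}\label{sec:closed}

\subsection{Proof of Theorem~\ref{A}(1)}\label{sec:LP}
For $v\in V$ and $\g\in V^3$, consider the polyhedron
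\[
\mathcal P(v,\g)=\{(\l,\mu')\in V^2;\ \mu'\le v,\ (\l,\mu',m\d\l)+\g\in\GR\}.
\]
It is bounded: the two conditions bound $\mu'$, and then \S\ref{sec:cone}(a) bounds $\l$ because $m>1$. When it is nonempty, let $\Delta(v,\g)$ be the maximum of $\<\rho,\mu'-(m-1)\l\>$ on it. For dominant $\mu$, the set $\mathcal P(\mu,0)$ contains $((m\d-1)\i\mu_Z,\mu_Z)$, and $\Delta(\mu,0)=\Delta(\mu)$.

The pair $(v,\g)$ enters only through the constant terms of a fixed system of linear inequalities. By linear programming duality, $\Delta(v,\g)$ is the minimum of a fixed finite set of linear forms in $(v,\g)$. Hence

\smallskip
(a) {\it The function $\Delta(v,\g)$ is Lipschitz on the set where it is defined.}
\smallskip

Suppose that $\mu'\preceq\mu$ and $C_{\mu'}(b)\cap\Gr_\l\ne\emptyset$. By \eqref{eq:tri}, $(\l,\mu')\in\mathcal P(\mu,\g)$ for some $\g$ with $|\g|\le|\xi|$. By (a), $\<\rho,\mu'-(m-1)\l\>\le\Delta(\mu)+O(1)$. Proposition~\ref{dim} now gives Theorem~\ref{A}(1).

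\subsection{Ordinary elements}\label{sec:ord}
We call $x\in Y$ \emph{ordinary} if $x=gu^\xi g'$ with $g,g'\in K$ such that the reduction of $g'\f(g)$ modulo $u$ lies in $UB^-$.

\begin{lemma}\label{tri}
An ordinary element is $\f$-conjugate to an element of $u^\xi B^-(\CO)$.
\end{lemma}

\begin{proof}
After conjugating by $g$, we may assume that $x=u^\xi a$ with $a\in U(\CO)B^-(\CO)$. For $n\in U(\CO)\cap K_1$, write $a\f(n)=f(n)f'(n)$ with $f(n)\in U(\CO)$ and $f'(n)\in B^-(\CO)$. As $\xi$ is regular dominant, $n\mapsto u^\xi f(n)u^{-\xi}$ maps $U(\CO)\cap K_1$ into itself. It turns a congruence modulo $u^r$ into a congruence modulo $u^{mr}$, so it has a fixed point $n$. Then $n\i x\f(n)=u^\xi f'(n)$.
\end{proof}

Set $\varpi=2N\rho^\vee$ and $\t=\xi+(m-1)\varpi$. Note that $u^\varpi U(\CO)u^{-\varpi}\subset K_N$.

\begin{lemma}\label{real}
Let $x\in u^\xi B^-(\CO)$. If $(\l,\mu,m\d\l+\t)$ is a triangle, then $C_\mu(x)$ meets $\Gr_{\l+\varpi}$.
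\end{lemma}

\begin{proof}
Set $z=u^{m\d\l+\t}K$. There is $y\in\Gr_\l$ with $\inv(y,z)=\mu$. As $B^-(\kk)$ fixes $z$, by \S\ref{sec:not}(a) we may assume that $y\in U(\CO)u^\l K/K$. Let $g=u^{\l+\varpi}$. Then $u^\varpi y\in K_NgK/K$ and $x\f(g)K=u^{\xi+m\d\l+m\varpi}K=u^\varpi z$. The statement follows from Lemma~\ref{lang}.
\end{proof}

\subsection{Proof of Theorem~\ref{A}(2)}
Let $\k(\mu)=\k(b)$. Since $\k(b)=\k(\t)$, there is $\l_0\in X$ with $\l_0+\mu-m\d\l_0-\t\in Q^\vee$. We first show that

\smallskip
(a) {\it There is a constant $c$ such that $\dim C_{\preceq\mu}(x)\ge\Delta(\mu)-c$ for all ordinary $x\in Y$, provided that $\mu\ge\mu_Z+c\rho^\vee$.}
\smallskip

Choose $r_0$ such that every point of $\BR Q^\vee$ is within $r_0$ of $Q^\vee$. By \S\ref{sec:cone}(c), there is $R>0$ such that
\[
R\g_1+(v,v',m\d v)\in\GR\quad\text{and}\quad v'\le R\rho^\vee
\]
for all $v,v'\in\BR Q^\vee$ of norm at most $r_0$. Set $\g=(0,0,\t)-\g_0-R\g_1$ and $\mathcal P=\mathcal P(\mu-R\rho^\vee,\g)$.

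The cone $\GR$ contains all central triples $(v,v',v+v')$. So by \S\ref{sec:cone}(c) again, there is $R'$, independent of $\mu$, such that
\[
(\l,\mu')=\bigl(R'\rho^\vee+(m\d-1)\i(\mu-\t)_Z,\ mR'\rho^\vee+\mu_Z\bigr)
\]
satisfies $(\l,\mu',m\d\l)+\g\in\GR$. Thus $\mathcal P\ne\emptyset$ if $\mu\ge\mu_Z+(R+mR')\rho^\vee$.

Now let $(\l,\mu')$ be an optimal point of $\mathcal P$. By \S\ref{sec:LP}(a), its value is $\Delta(\mu)+O(1)$. Comparing central components gives $\mu'\in\mu+\BR Q^\vee$ and $\l\in\l_0+\BR Q^\vee$. Choose $\l''\in\l_0+Q^\vee$ within $r_0$ of $\l$, and $\mu''\in\mu+Q^\vee$ within $r_0$ of $\mu'$. By the choice of $R$, we have $\mu''\preceq\mu$ and
\[
(\l'',\mu'',m\d\l''+\t)\in\g_0+(\GR\cap\BZ\Gamma)\subset\Gamma.
\]
This triple is a triangle by Theorem~\ref{known}(2). Lemmas~\ref{tri} and~\ref{real} and Proposition~\ref{dim} give $\dim C_{\mu''}(x)\ge\<\rho,\mu''-(m-1)\l''\>-O(1)$, uniformly in $x$. Thus (a) is proved.

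Next we pass from ordinary elements to $b$. Fix $\mu$ as in (a). By \S\ref{sec:pieces}, a finite union $Z$ of Schubert varieties contains $C_{\preceq\mu}(x)$ for all $x\in Y$. Choose $r\ge1$ such that $K_r$ acts trivially on $\f(Z)$. The set
\[
\{(xK_r,y)\in Y/K_r\times Z;\ \inv(y,x\f(y))\preceq\mu\}
\]
is closed, hence proper over $Y/K_r$, and its fiber over $xK_r$ is $C_{\preceq\mu}(x)$. So the locus in $Y/K_r$ where the fiber has dimension at least $\Delta(\mu)-c$ is closed.

The variety $Y/K_r$ is a $K/K_r$-torsor over the Schubert variety $\overline{\Gr_\xi}$, and the map $(g,g')\mapsto gu^\xi g'K_r$ from $K\times K$ to it is dominant. The condition on $(g,g')$ in \S\ref{sec:ord} is open and nonempty. Hence the ordinary elements are dense in $Y/K_r$. By (a), the closed locus above is all of $Y/K_r$. In particular, it contains $bK_r$. This completes the proof of Theorem~\ref{A}.

\subsection{Caruso's bounds}\label{sec:car}
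Call $\mu'\in V^+$ \emph{$m$-regular} if $\mu'=m\d\l+\l^*$ for some $\l\in V^+$. For $\GL_d$ this agrees with the definition in \cite{Ca}.

\begin{proposition}\label{car}
For all $m\ge2$ and all dominant $\mu$,
\[
\max_{\mu'\le\mu,\ \mu'\ m\text{-regular}}\frac{\<2\rho,\mu'\>}{m+1}\ \le\ \Delta(\mu)\ \le\ \frac{\<2\rho,\mu\>}{m+1}.
\]
The second inequality is an equality if and only if $\mu$ is $m$-regular.
\end{proposition}

\begin{proof}
Let $(\l,\mu')\in\mathcal P(\mu,0)$. By \S\ref{sec:cone}(a), $\mu'\le m\d\l+\l^*$. Hence $\<\rho,\mu'\>\le(m+1)\<\rho,\l\>$, and so $\<\rho,\mu'-(m-1)\l\>\le\<2\rho,\mu'\>/(m+1)$. Equality holds exactly when $\mu'=m\d\l+\l^*$. Conversely, for such $\mu'$ we have $(\l,\mu',m\d\l)=(\l,\l^*,0)+(0,m\d\l,m\d\l)\in\GR$.
\end{proof}

With Theorem~\ref{A}, this extends the general bounds of \cite[Theorem 5]{Ca} to all $G$ and $b$, up to additive constants.

Neither bound is sharp in general. Take $G=\GL_3$, $\d=1$, $m=2$ and $\mu=(7,0,0)$. By Pieri's rule, $(\l,\mu,2\l)\in\Gamma$ for $\l=(4,2,1)$, so $\Delta(\mu)\ge4$. On the other hand, suppose that $\l$ is dominant and $2\l+\l^*\le\mu$. Then $\l_1+\l_2+\l_3=7$ and $\l_1\le2\l_3$, whence $\l_1-\l_3\le7/4$. So the left side in Proposition~\ref{car} is at most $7/2$. In particular $\mu$ is not $2$-regular, and both inequalities are strict. By homogeneity, the gaps grow linearly along the multiples of $\mu$.

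\section{Reduction on the finite part}\label{sec:fin}

\subsection{The sets $E_w$}\label{sec:E}
For $w\in W$, set
\[
\Lambda_w=(mw\d-1)X+\sum_{\g\in\Phi^+\cap w\Phi^+}\BZ\g^\vee,\qquad E_w=\CT_w+\Lambda_w.
\]
Then $E_{w_0}=\CT_{w_0}$. We have $(w\d)\i\chi\equiv m\chi$ modulo $(mw\d-1)X$, and $w\d$ has finite order. Hence $\Lambda_w$ is stable under $(w\d)^{\pm1}$.

\begin{lemma}\label{step}
Let $\a\in\Pi$, $s=s_\a$ and $s'=\d(s)$. Suppose that $ws'>w$. Then
\begin{enumerate}
\item $E_w\subset E_{ws'}$;
\item $E_w=E_{ws'}$ if moreover $sw<w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\g=w\d\a>0$. The set $\Phi^+\cap w\Phi^+$ is the union of $\Phi^+\cap ws'\Phi^+$ and $\{\g\}$, and $(ws'\d-w\d)X\subset\BZ\g^\vee$. Hence $\Lambda_w=\Lambda_{ws'}+\BZ\g^\vee$.

(1) Let $n_1t\dot wn_2\in[b]$, with $n_1,n_2\in U(L)$ and $t\in u^\t T(\CO)$. By \S\ref{sec:lang}(a), $n_1t\dot wx_{-\d\a}(u^j)n_2\in[b]$ for $j\gg0$. By \eqref{eq:sl2}, this element lies in $\CS(\t-j\g^\vee,ws')$. Since $\CT_{ws'}$ is stable under a lattice of finite index, it contains $\t+\BZ\g^\vee$. This proves (1).

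(2) It is enough to show that $\CT_{ws'}\subset E_w$. Let $x=n_1t\dot w\dot s'n_2\in[b]$, with $n_1,n_2\in U(L)$ and $t\in u^\t T(\CO)$. As $[b]$ is open, we may vary $n_2$ so that $n=n_2\f(n_1)$ has a nontrivial component in $U_{\d\a}$. Conjugating $x$ by $n_1t\dot w$, we obtain $\dot s'n\f(t)\f(\dot w)\in[b]$.

By \eqref{eq:sl2}, $\dot s'n\f(t)\dot s'\in\CS(m\d\t+j\d\a^\vee,s')$ for some $j\in\BZ$. Since $\d(w)=s'\d(sw)$ and the lengths add, we deduce that
\[
m\d\t+j\d\a^\vee\in\CT_{\d(w)}.
\]
For every $x'\in[b]$ we have $\f(x')=x'^{-1}x'\f(x')\in[b]$. Hence $m\d\CT_v\subset\CT_{\d(v)}$ for all $v\in W$. Choose $r\ge1$ with $\d^r=(w\d)^r=1$, and apply this inclusion $r-1$ times. We get $m^r\t+jm^{r-1}\a^\vee\in\CT_w$.

Now $(m^r-1)\t=((mw\d)^r-1)\t\in\Lambda_w$ and $\a^\vee=(w\d)\i\g^\vee\in\Lambda_w$. Therefore $\t\in E_w$.
\end{proof}

Repeated use of Lemma~\ref{step}(1) gives

\smallskip
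(a) {\it $E_w\subset\CT_{w_0}$ for all $w\in W$.}

\subsection{Crossing the walls}\label{sec:wall}
For $v\in V$, let $v^-$ be the antidominant element of $Wv$. The map $v\mapsto v^-$ is $1$-Lipschitz. So for $\mu\in V^+$, the map $\eta\mapsto(m\d)\i(\mu+\eta)^-$ is a contraction of $V$. Its fixed point $\eta_\mu$ depends continuously on $\mu$. It is the unique antidominant vector for which
\[
W(\mu)=\{w\in W;\ \mu=(mw\d-1)\eta_\mu\}
\]
is nonempty. The set $W(\mu)$ is a coset $wW_{\d(J)}$, where $J=\{\a\in\Pi;\ \<\a,\eta_\mu\>=0\}$.

\begin{proposition}\label{wall}
If $\mu\in V^+$ is regular, then $E_w=\CT_{w_0}$ for all $w\in W(\mu)$.
\end{proposition}

\begin{proof}
For $w\in W(\mu)$ and $\a\in J$, we have $m\<(w\d)\i\a,\eta_\mu\>=\<\a,\mu\>>0$. Hence $(w\d)\i\a<0$, that is, $s_\a w<w$. By Lemma~\ref{step}(2), $E_w$ is the same for all $w\in W(\mu)$. Denote it by $E(\mu)$.

By continuity, $W(\mu')\subset W(\mu)$ for $\mu'$ near $\mu$. So $E(\mu)$ is locally constant, and therefore constant, on the interior of $V^+$. Finally, $\eta_{\rho^\vee}=-\rho^\vee/(m+1)$ and $W(\rho^\vee)=\{w_0\}$.
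\end{proof}

\subsection{Antipodal elements}
From now on, we assume that $\d$ acts transitively on the components of the Dynkin diagram. The same is then true of the diagram automorphism $\iota=-w_0\d$.

\begin{proposition}\label{dich}
Either $\CT_{w_0}=\{\t\in X;\ \k(\t)=\k(b)\}$, or $b$ is antipodal. If $b$ is antipodal, then $\iota$ acts trivially on $\Pi$.
\end{proposition}

\begin{proof}
For $v\in W$, let $I(v)$ be the smallest $\iota$-stable subset of $\Pi$ containing the support $\supp(v)$. Among the $v$ with $\CT_{vw_0}\ne\emptyset$, choose one for which $I(v)$ has the largest cardinality. Set $w=vw_0$.

Suppose that $I(v)=\Pi$. The set $\Phi^+\cap w\Phi^+$ is the inversion set of $v$, so its coroots generate the coroot lattice of $\supp(v)$. Thus $\Lambda_w$ is stable under $v$. It is also stable under $w\d=-v\iota$, hence under $\iota$. So $\Lambda_w$ contains $Q^\vee$, and therefore equals $Q^\vee+(m\d-1)X$. The first alternative follows from \S\ref{sec:E}(a).

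Suppose that $I(v)\ne\Pi$. Let $\a\in\Pi-I(v)$ and $s=s_\a$. Then $sw<w$, so some element of $[b]$ has the form $gx$ with $g\in B(L)\dot sB(L)$ and $x$ in the Bruhat cell of $sw$. The element $x\f(g)$ also belongs to $[b]$. It lies in the cell of $sw=svw_0$ or in that of $sw\d(s)=sv\iota(s)w_0$.

The set $I(sv)$ is strictly larger than $I(v)$. So is $I(sv\iota(s))$ if $sv\ne v\iota(s)$, because then $\ell(sv\iota(s))=\ell(v)+2$. By the choice of $v$, we must have $sv=v\iota(s)$. Comparing supports gives $\iota\a=\a$, and then $v\a=\a$. As $\a$ is antidominant for the parabolic subgroup of $\supp(v)$, it is orthogonal to $\supp(v)$. Being fixed by $\iota$, it is orthogonal to $I(v)$.

This holds for all $\a\notin I(v)$. So $I(v)$ is a proper $\iota$-stable union of components, and hence is empty. By the choice of $v$, the element $b$ is antipodal. We have also shown that $\iota$ fixes every $\a\in\Pi$. Finally, an antipodal $b$ has $v=1$, and so falls under this second case.
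\end{proof}

\begin{proposition}\label{anti}
Let $b$ be antipodal. If $C_\mu(b)\ne\emptyset$ and $\min_{\a\in\Pi}\<\a,\mu\>$ is sufficiently large, then $\mu\in\CT_{w_0}$.
\end{proposition}

\begin{proof}
Let $gu^\eta K\in C_\mu(b)$, with $g\in K$ and $\eta$ antidominant. Set $x=g\i b\f(g)\in Y$. We first show that

\smallskip
(a) {\it $x=n_1t\dot w_0n_2$, where $n_1,n_2\in U(L)$ and $t\in T(L)$ lie in bounded sets that depend only on $b$.}
\smallskip

With $\varpi=2N\rho^\vee$, we have $u^{-\varpi}U^-(\CO)u^\varpi\subset K_N$. By \S\ref{sec:lang}(a), $U^-(\CO)u^\varpi x\subset B(L)\dot w_0B(L)$. Write $u^\varpi x\in aB(L)$ with $a\in K$, and define $v\in W$ by requiring that the reduction of $a$ lie in $U^-\dot vB$. Then $a\in U^-(\CO)U(\CO)\dot vB(\CO)$. So $U^-(\CO)u^\varpi x$ meets $B(L)\dot vB(L)$, and $v=w_0$.

Thus $a$ reduces into $\dot w_0B$, and $u^\varpi x\in U(\CO)\dot w_0B(L)$. The factor in $B(L)$ is bounded because $u^\varpi x$ is. This proves (a).

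Let $t\in u^\t T(\CO)$ and $\mu'=\t+(mw_0\d-1)\eta\in\CT_{w_0}$. Then
\[
u^{-\eta}x\f(u^\eta)\in(u^{-\eta}n_1u^\eta)\,u^{\mu'}T(\CO)\dot w_0\,(u^{-m\d\eta}n_2u^{m\d\eta}).
\]
The two outer factors are bounded independently of $\eta$. By Proposition~\ref{dich}, $\<\a,(mw_0\d-1)\eta\>=-(m+1)\<\a,\eta\>\ge0$ for $\a\in\Pi$. So by \S\ref{sec:cone}(a), $\mu$ is at bounded distance from $(mw_0\d-1)\eta$. If all $\<\a,\mu\>$ are large, then so are all $-\<\a,\eta\>$. In that case the outer factors lie in $K$ and $\mu'$ is dominant. Hence $\mu=\mu'$.
\end{proof}

\section{Open Kisin varieties}\label{sec:open}

\subsection{Iwasawa projections}\label{sec:iw}
For a Borel subgroup $B'=TU'$ and $g\in G(L)$, define $H_{B'}(g)\in X$ by $g\in U'(L)u^{H_{B'}(g)}K$. We need two facts.

\smallskip
(a) {\it Let $B',B''$ be adjacent Borel subgroups containing $T$, with $U_{-\g}\subset B'$ and $U_\g\subset B''$. For $g\in G(L)$ and $j\in\BN$, there is $a\in L$ with $H_{B''}(x_{-\g}(a)g)=H_{B'}(g)+j\g^\vee$.}
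\smallskip

Set $\theta=H_{B'}(g)$. The group $U_{-\g}$ normalizes $U'\cap U''$, so we may choose $a$ with $x_{-\g}(a)g\in(U'\cap U'')(L)\,u^\theta x_{-\g}(u^{-j})K$. Then (a) follows from \eqref{eq:sl2}.

\smallskip
(b) {\it Let $\vartheta\in X$ be antidominant, and let $\beta\in Q^\vee$ with $\vartheta+\beta\in\conv(W\vartheta)$. Then $H_B(nu^\vartheta)=\vartheta+\beta$ for some $n\in U^-(\CO)$.}
\smallskip

By Theorem~\ref{known}(4), $H_B$ takes the value $\vartheta+\beta$ on $Ku^\vartheta K$. It is invariant under $B(\kk)$ on the left. So (b) follows from \S\ref{sec:not}(a), with the roles of $B$ and $B^-$ exchanged.

\subsection{Construction of points}

\begin{proposition}\label{points}
There is a constant $c$ with the following property. If $\mu\in\CT_{w_0}$ and $\<\a,\mu\>\ge c$ for all $\a\in\Pi$, then $C_\mu(b)$ meets $\Gr_\l$ for some $\l$ with $|\l-w_0\eta_\mu|\le c$.
\end{proposition}

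\begin{proof}
Suppose not, and let $\mu_i$ be a counterexample for $c=i$. It suffices to find, along a subsequence, points of $C_{\mu_i}(b)\cap\Gr_{\l_i}$ with $\l_i-w_0\eta_{\mu_i}$ bounded.

\smallskip
\emph{Step 1: the finite part.} After passing to a subsequence and renumbering, we may assume the following.
\begin{itemize}
\item The sets $W(\mu_i)$ have a common element $w'$.
\item The $\mu_i$ are congruent modulo $(mw'\d-1)X$, so that $\chi_i=\eta_{\mu_i}-\eta_{\mu_1}\in X$.
\item There is $J\subset\Pi$ such that $\<\a,\chi_i\>=0$ for $\a\in J$, and $\<\a,\chi_i\>\to-\infty$ for $\a\in\Pi-J$.
\end{itemize}
For large $i$, the coweight $\mu_i-\mu_1=(mw'\d-1)\chi_i$ is regular dominant and $\chi_i$ is antidominant. Hence $W(\mu_i-\mu_1)=w'W_{\d(J)}$. Let $w$ be the shortest element of this coset. Then $\mu_i=\mu_1+(mw\d-1)\chi_i$, and $\mu_1\in E_w$ by Proposition~\ref{wall}.

Let $M\supset T$ be the Levi subgroup with root system $\Phi_M=w\d\Phi_J$. Since $w$ is shortest, $\Phi_M^+=w\d\Phi_J^+$ equals $\Phi_M\cap\Phi^+$. Set $\Psi=(\Phi^+\cap w\Phi^+)-\Phi_M$. As $\mu_1\in E_w$, we may write
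\[
\mu_1=\t+\beta_1+\beta_2,\qquad\t\in\CT_w,\quad\beta_1\in Q_M^\vee,\quad\beta_2\in\sum_{\g\in\Psi}\BN\g^\vee.
\]
The coefficients of $\beta_2$ can be taken nonnegative because $(mw\d-1)X$ has finite index. Choose $x\in[b]\cap\CS(\t,w)$. After conjugating by an element of $U(L)$, we have $x=u^\t t\dot wn$ with $t\in T(\CO)$ and $n\in U(L)$. Let $N$ be such that \S\ref{sec:lang}(a) holds for this $x$.

\smallskip
\emph{Step 2: moving away from the walls in $J$.} Let $v^{-,J}$ denote the $J$-antidominant element of $W_Jv$. The contraction $v\mapsto((mw\d)\i v)^{-,J}-\rho_J^\vee$ has a fixed point $\e$. It is rational, being the unique solution of a rational linear system.

The vector $\e+\rho_J^\vee$ is $J$-antidominant, so $\<\a,\e\>\le-1$ for $\a\in J$. Since $\rho_J^\vee$ is a strictly positive combination of the simple coroots of $J$, the point $\e+\rho_J^\vee$ lies in the relative interior of $\conv(W_J\e)$. So does its $W_J$-conjugate $(mw\d)\i\e$. Applying $mw\d$, we see that

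\smallskip
(a) {\it The vector $mw\d\e$ is regular antidominant for $M$, and $\e$ lies in the relative interior of $\conv(W_M\cdot mw\d\e)$.}
\smallskip

Let $e$ be a positive integer with $e\e\in X$ and $e(1-mw\d)\e\in Q_M^\vee$. Set
\[
\vartheta=\t+emw\d\e+2N\rho_M^\vee,\qquad\beta=\beta_1+e(1-mw\d)\e\in Q_M^\vee.
\]
As $e\to\infty$, we have $\vartheta/e\to mw\d\e$ and $(\vartheta+\beta)/e\to\e$. By (a), we may fix $e$ so large that $\vartheta$ is $M$-antidominant and $\vartheta+\beta\in\conv(W_M\vartheta)$. Set
\[
\eta_i=\chi_i+e\e,\qquad\theta_i=\t+mw\d\eta_i.
\]
We have $\<\a,\eta_i\>\le-e$ for $\a\in J$. So, with $e$ chosen large enough, $\eta_i$ is antidominant and $u^{-m\d\eta_i}nu^{m\d\eta_i}\in K$ for all large $i$. By construction,
\begin{equation}\label{eq:mu}
\theta_i-\eta_i+\beta+\beta_2=\mu_i.
\end{equation}

\smallskip
\emph{Step 3: the perturbation.} We show that

\smallskip
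(b) {\it There is $g\in U(L)u^{\beta+\beta_2}K$ such that $h_i=u^{\theta_i}gu^{-\theta_i}\in K_N$ for all large $i$.}
\smallskip

By \S\ref{sec:iw}(b) for $M$, there is $n_0\in(U^-\cap M)(\CO)$ such that $g_1=u^{-\vartheta}n_0u^\vartheta$ lies in $(U\cap M)(L)u^\beta K$. The coweight $\theta_i-\vartheta+2N\rho_M^\vee=mw\d\chi_i$ is central in $M$. Hence
\[
u^{\theta_i}g_1u^{-\theta_i}=u^{-2N\rho_M^\vee}n_0u^{2N\rho_M^\vee}\in K_N.
\]

Let $B'$ be the Borel subgroup with roots $\Phi_M^+\cup((-w\Phi^+)-\Phi_M)$. Then $H_{B'}(g_1)=\beta$, and the roots of $B$ that are not roots of $B'$ are exactly those in $\Psi$. Apply \S\ref{sec:iw}(a) along a minimal gallery from $B'$ to $B$. We obtain a product $g_2$ of elements of the groups $U_{-\g}(L)$, $\g\in\Psi$, with $H_B(g_2g_1)=\beta+\beta_2$.

For $\g\in\Psi$, we have $(w\d)\i\g\in\Phi^+-\Phi_J$, so $\<\g,\theta_i\>\to-\infty$. Therefore $u^{\theta_i}g_2u^{-\theta_i}\to1$. Thus (b) holds with $g=g_2g_1$.

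\smallskip
\emph{Step 4: conclusion.} By \S\ref{sec:lang}(a), $h_ix=a_i\i x\f(a_i)$ for some $a_i\in K_N$. Write $g\in n_+u^{\beta+\beta_2}K$ with $n_+\in U(L)$. For large $i$,
\[
(a_iu^{\eta_i})\i x\f(a_iu^{\eta_i})=u^{-\eta_i}h_ixu^{m\d\eta_i}\in u^{\theta_i-\eta_i}gK=u^{\theta_i-\eta_i}n_+u^{\beta+\beta_2}K.
\]
By \eqref{eq:mu}, $\<\a,\theta_i-\eta_i\>\to\infty$ for all $\a\in\Pi$. So for large $i$, conjugation by $u^{\theta_i-\eta_i}$ moves $n_+$ into $K$, and the last coset is contained in $Ku^{\mu_i}K$.

Hence $C_{\mu_i}(x)$ meets $\Gr_{w_0\eta_i}$, and $\eta_i-\eta_{\mu_i}$ is independent of $i$. Finally, $C_{\mu_i}(b)$ is the translate of $C_{\mu_i}(x)$ by a fixed element of $G(L)$. By \S\ref{sec:cone}(a), this translation changes the position with respect to the base point by a bounded amount. The proposition is proved.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}\label{sec:final}
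Part (1) follows from Propositions~\ref{points}, \ref{dich} and~\ref{anti}. Part (2) follows from Proposition~\ref{dich}.

For $w\in W(\mu)$, we have $\<\rho,\mu-(m-1)w_0\eta_\mu\>=D_w(\mu)$. So Propositions~\ref{points} and~\ref{dim} show that, for every $m\ge2$,

\smallskip
(a) {\it If $\mu\in\CT_{w_0}$ is sufficiently regular and $w\in W(\mu)$, then $\dim C_\mu(b)\ge D_w(\mu)-O(1)$.}
\smallskip

This gives the lower bound in part (3). For the upper bound, let $m\ge h_G$ and $w\in W$. Set $\zeta=\sum_{n\ge1}m^{-n}(w\d)^{n-1}\rho$, so that $m\zeta-w\d\zeta=\rho$. For $\a\in\Pi$,
\[
\<\zeta,\a^\vee\>\ge\frac1m-\frac{h_G-1}{m(m-1)}\ge0.
\]
Thus $\zeta$ is dominant. Suppose that $C_\mu(b)$ meets $\Gr_\l$. Let $\nu$ be as in \eqref{eq:tri}, and set $\eta=w_0\l$. By \S\ref{sec:cone}(a), $\mu+\eta\in\conv(W\nu)$. Therefore
\[
\<w\d\zeta,\mu+\eta\>\ge\<\d\zeta,w_0\nu\>=m\<\zeta,\eta\>+O(1).
\]
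It follows that $\<\rho,\eta\>\le\<w\d\zeta,\mu\>+O(1)=\<\rho,(mw\d-1)\i\mu\>+O(1)$. In other words, $\<\rho,\mu-(m-1)\l\>\le D_w(\mu)+O(1)$. Proposition~\ref{dim} completes the proof of part (3).

\begin{remark}\label{fail}
Some hypothesis on $m$ is necessary in Theorem~\ref{B}(3). Take $G=\GL_4$, $\d=1$, $m=2$ and $\mu=(1,0,0,0)$. Then $\eta_\mu=\frac1{15}(1,2,4,8)$, and $D_w(\mu)=\frac{11}{15}$ for the unique $w\in W(\mu)$. There is a $3$-cycle $v$ with $(2v-1)\i\mu=\frac17(1,0,2,4)$, and $D_v(\mu)=\frac57<\frac{11}{15}$. The strict inequality persists on nearby regular rays. By \S\ref{sec:final}(a), $\dim C_\mu(b)-\min_wD_w(\mu)$ is unbounded along them.
\end{remark}

\end{document}
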